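# The Rate at Which Solutions to the Einstein-Yang/Mills Equations Approach Their Limit

Claude

*Autonomous unpublished manuscript*

A static, spherically symmetric Einstein-Yang/Mills field with gauge group $SU(2)$ consists of a metric $-T^{-2}dt^2+A^{-1}dr^2+r^2d\Omega^2$ and a connection coefficient $w$. With $V=(1-w^2)^2$, the field equations are

$$rA'+(1+2w'^2)A=1-V/r^2,\tag{1}$$

$$r^2Aw''+[r(1-A)-V/r]\,w'+w(1-w^2)=0,\tag{2}$$

and $T$ is recovered from $1/T=S\sqrt A$, $S'=2w'^2S/r$, $S(\infty)=1$. Particle-like solutions were discovered numerically by Bartnik and McKinnon [1], and black holes in [2–4]. Existence proofs were given in [5–8]: for each event horizon $\rho\ge0$ ($\rho=0$ in the particle-like case) and each $n\ge1$, there is a solution of nodal class $n$, that is, one for which $w$ has exactly $n$ zeros.

Smoller and Wasserman [9] (see also [10]) identified the limit of these solutions as $n\to\infty$ with $\rho$ fixed. For $r>\max(1,\rho)$ one has $w\to0$ and $A\to A_\infty=1-m(\rho)/r+1/r^2$. The masses $\mu=\lim_{r\to\infty}r(1-A)$ tend to $m(\rho)$, where

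$$m(\rho)=2\quad(\rho\le1),\qquad m(\rho)=\rho+\rho^{-1}\quad(\rho\ge1).$$

For $\rho<1$, Breitenlohner and Maison [11] proved the convergence using the work of Breitenlohner, Forgács and Maison [8]. There the region $r<1$ is described by "oscillating" solutions, which have infinitely many zeros. These theorems give no rate. A scaling law $2-\mu\sim\text{const}\cdot e^{-\pi n/\sqrt3}$ for particle-like solutions was derived in [8] by formal matching (see the account in [12, §5]), and exponential laws for black holes were found numerically in [13]. We know of no proof of a rate for any $\rho$, and of no formula which remains valid as $\rho$ passes through 1.

In this paper we determine the exact rate, uniformly in $\rho$. Put

$$s=\rho-1\quad(\rho\le1),\qquad s=\tfrac12(\rho-\rho^{-1})\quad(\rho\ge1),\qquad \varepsilon_n=Ke^{-2\pi n/\sqrt3}.$$

Here $K$, like $\beta$ below, is a universal positive constant defined in §2. Let $\delta_n=\delta_n(\rho)$ be the unique root $\delta_n>\max(s,0)$ of

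$$\delta_n^2(\delta_n-s)=\varepsilon_n,$$

and define

$$d_n(\rho)=\frac{4\varepsilon_n}{\delta_n}-\delta_n^2\quad(\rho\le1),\qquad d_n(\rho)=(\delta_n-s)^2+\frac{2\varepsilon_n}{\delta_n}\quad(\rho\ge1).$$

Both expressions are positive, and they agree at $\rho=1$. Let $\sigma$ denote the surface gravity, let $z$ be the last zero of $w$, and set $J=\frac{\sqrt3}{\pi}\coth\frac{\pi\sqrt3}{2}$. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays between two positive constants.

**Theorem.**

(i) *There are constants $n_0$ and $C$, independent of $\rho\ge0$, such that every solution of nodal class $n\ge n_0$ satisfies*
$$C^{-1}d_n(\rho)\le m(\rho)-\mu\le C\,d_n(\rho).$$

(ii) *Along any sequence of black holes with $n\to\infty$ and $\liminf\rho\ge1$, where $\rho$ may vary and may be unbounded,*
$$m(\rho)-\mu\sim d_n(\rho),\qquad \rho^2\sigma\sim\delta_n,\qquad J\,\frac{w(\rho)^2}{\rho^2}\sim\delta_n-s,\qquad z\sim\frac{\beta\delta_n}{\varepsilon_n}.$$

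(iii) *Fix $\rho\in[0,1)$. Along any sequence with $n\to\infty$ we have $(2-\mu)z\to4\beta$. All limit points of $(2-\mu)e^{\pi n/\sqrt3}$ lie in a finite set of positive numbers depending only on $\rho$. The limit exists whenever the initial parameters, $w(\rho)$ or $w''(0)$, converge.*

For a fixed horizon the theorem gives three different exponents, and it fixes the rate of convergence of the solutions themselves.

**Corollary.** *Let $\rho$ be fixed and $n\to\infty$. Then*

$$m(\rho)-\mu\ \begin{cases}\asymp e^{-\pi n/\sqrt3},&0\le\rho<1,\\[2pt] \sim 3K^{2/3}\,e^{-4\pi n/(3\sqrt3)},&\rho=1,\\[2pt] \sim 4K(\rho-\rho^{-1})^{-1}e^{-2\pi n/\sqrt3},&\rho>1.\end{cases}$$

*On each compact subinterval of $(\max(1,\rho),\infty)$ we have $w^2+w'^2\asymp d_n(\rho)$ and $|A-A_\infty|\le Cd_n(\rho)$.*

Thus the limiting mass is always approached from below. The change of exponent takes place in a window $|\rho-1|=O(\varepsilon_n^{1/3})$, which (ii) describes completely. We assume no uniqueness within a nodal class. The finite set in (iii) has at most one element for each oscillating solution with the given $\rho$; we do not prove that it is a single point.

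The variables of §1 and the division into three regions come from [8], and Lemmas 1.1 and 3.1 adapt arguments of that paper. The matching is made rigorous and uniform by the change of variables and the exact mass identities of §2.

## 1. Preliminaries

By a *solution* we mean a solution of (1), (2) on $(\rho,\infty)$ with $A>0$, $|w|<1$, $w(\infty)=\pm1$ and finite mass, which is regular at $\rho$. For $\rho=0$, regularity means $w=1-br^2+O(r^4)$ and $A=1+O(r^2)$. For $\rho>0$ it means that $w$ and $A$ are smooth up to $\rho$, with $A(\rho)=0<A'(\rho)$. Changing the sign of $w$ if necessary, we take $w(\rho)>0$.

Set
$$N=\sqrt A,\qquad U=Nw',\qquad d\tau=\frac{dr}{rN},\qquad R=rNS,\qquad \kappa=\dot R/R,$$
where a dot denotes $d/d\tau$. The equations become

$$\begin{gathered}\dot r=rN,\qquad \dot w=rU,\qquad \dot U=-w(1-w^2)/r-(\kappa-N)U,\\ \dot N=(\kappa-N)N-2U^2,\qquad \dot\kappa=1+2U^2-\kappa^2,\end{gathered}\tag{1.1}$$

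with the constraint
$$2\kappa N=1+N^2+2U^2-V/r^2.\tag{1.2}$$

Put $\gamma=\kappa-2N$ and $E=\dot w^2+w^2-\frac12w^4$. Then

$$\ddot w+\gamma\dot w+w(1-w^2)=0,\qquad \dot E=-2\gamma\dot w^2,\tag{1.3}$$

$$\ddot R=(1+2U^2)R,\qquad \dot r=R/S,\qquad (1/S)^{\cdot}=-2rU^2/R,\tag{1.4}$$

$$2\dot N=1-N^2-2U^2-V/r^2.\tag{1.5}$$

In particular $S$ increases to 1. We place $\tau=0$ at the horizon, or at a later point when this is specified, and we write
$$\delta=\dot R(0),\qquad \hat R=R/\delta .$$
If $\tau=0$ is the horizon, then $N=U=R=0$ there, $\kappa-1/\tau\to0$, and $\delta=\rho^2\sigma$.

In the unknown $x=(1/r,N,\kappa-1/\tau,w,\dot w)$, with (1.5) as the equation for $N$, the system reads $\dot x=-Bx/\tau+F(x)$. Here $B=\operatorname{diag}(0,0,2,0,1)$ and $F$ is a polynomial. The horizon problem is therefore
$$x_i(\tau)=x_i(0)+\int_0^\tau (t/\tau)^{B_{ii}}F_i(x(t))\,dt,\qquad x(0)=(1/\rho,0,0,w(\rho),0).$$
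By the contraction principle its solution depends continuously on $(1/\rho,w(\rho))$. This includes the limiting cases $1/\rho=0$ and $\dot N(0)=0$.

**Lemma 1.1.** *The following hold for all solutions, with universal constants.*

(a) *$N\le1$, $\kappa\ge1$ and $|\dot w|\le8$. For $\tau>0$, $\kappa\le2\coth(\tau/2)$.*

(b) *There is $r_*\in(0,\frac12)$ such that $w>\frac12$ wherever $r\le r_*$.*

(c) *For each $a>0$ there is $L_a$ such that $\kappa-1$, $1-N$ and $|U|$ are at most $a$ wherever $\tau\ge L_a$ and $r\ge L_a$.*

(d) *If $\tau\ge1$ and $\gamma\le-\frac12$ on $[\tau,\infty)$, then $w$ has at most $C(\frac12-E(\tau))E(\tau)^{-3/2}$ zeros there.*

*Proof.* (a) By (1), $r(1-A)$ is nondecreasing, so $N\le1$. The bound $\kappa\ge1$ holds initially and is preserved, since $\dot\kappa\ge1-\kappa^2$. The upper bound on $\kappa$ follows from
$$(\kappa+N)^\cdot=1-\kappa^2+\kappa N-N^2\le1-\tfrac14(\kappa+N)^2.$$
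As $\gamma\ge-1$, (1.3) shows that $|\dot w|+1$ grows at most by a factor $e$ in unit time. Every unit interval contains a point where $|\dot w|\le2$, and $\dot w=0$ at a horizon. Hence $|\dot w|\le3e-1<8$.

(b) Suppose $|w(\tau)|\le\frac12$. On $[\tau,\tau+\frac1{32}]$ we have $V\ge(\frac7{16})^2$ and $r\le2r(\tau)$. By (1.5), the integral of $V/r^2$ over this interval is at most 3. This bounds $r(\tau)$ from below.

(c) On $[\tau-L,\tau]$ we have $|U|\le8e^L/r(\tau)$. Also $\kappa\le5$ for $\tau\ge1$, and
$$\dot\kappa\le-2(\kappa-1)+2U^2.\tag{1.6}$$
Taking first $L$ and then $L_a$ large makes $\kappa-1$ and $|U|$ as small as we wish. By (1.2), $(1-N)^2\le2(\kappa-1)+r^{-2}$.

(d) Since $w$ converges and $\ddot w$ is bounded, $E\to\frac12$. Since $\dot E\ge\dot w^2$, we have $\int_\tau^\infty\dot w^2\le\frac12-E(\tau)$. At each zero, $\dot w^2=E\ge E(\tau)$. So each zero is followed by an interval of length $cE(\tau)^{1/2}$ on which $\dot w^2\ge E(\tau)/4$. These intervals are disjoint, because $w$ is monotone on each. ∎

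## 2. Some identities, and two model equations

Let $\omega=\sqrt3/2$ and $\lambda=-\frac12+i\omega$, so that $\lambda+\bar\lambda=-1$ and $\lambda\bar\lambda=1$. Define
$$y=w/r-NU,\qquad \zeta=U-\bar\lambda y .$$
From (1.1),

$$\dot y=U+2U^3-Nw^3/r,\qquad \dot U=-y-\kappa U+w^3/r,\qquad w=r(y+NU).\tag{2.1}$$

The linear part of this system contains neither $r$ nor $N$, which is why the estimates below are uniform in $\rho$. On the extremal Reissner-Nordström metric, this substitution recovers the explicit solution of the linearized equation used in [8, 12].

We have $|\zeta|^2=y^2+yU+U^2>0$. Thus $|y|$, $|U|$ and $|w|/r$ are at most $C|\zeta|$. By (2.1),
$$\dot\zeta=\lambda\zeta-(\kappa-1)U+(1+\bar\lambda N)w^3/r-2\bar\lambda U^3 .$$
Hence $\dot\zeta/\zeta=\lambda+O(q)$, where $q=\kappa-1+w^2+U^2$. If $\theta$ is a continuous argument of $\zeta$, it follows that

$$\frac{d}{d\tau}\ln\big(R|\zeta|^2\big)=O(q),\qquad \frac{d}{d\tau}\ln\big(|\zeta|e^{\theta/\sqrt3}\big)=O(q).\tag{2.2}$$

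The angle $\theta$ counts zeros. Indeed,
$$w=\frac r\omega\operatorname{Im}[(1+N\lambda)\zeta],\qquad \dot w=\frac r\omega\operatorname{Im}(\lambda\zeta).$$
Put $\Theta=\theta+\arg(1+N\lambda)$, the last argument being taken in $[0,\pi/3]$. The zeros of $w$ are the points where $\Theta\in\pi\mathbb Z$, and at each of them $\dot\Theta=\omega|1+N\lambda|^{-2}>0$. We choose the branch with $0<\Theta<\pi$ before the first zero. Then $\theta=\pi/3$ at a horizon, and

$$n\pi<\Theta<(n+1)\pi\quad\text{after the last zero.}\tag{2.3}$$

To follow the mass, let
$$D=2-r(1-A)-1/r+2NUw .$$
From (1.1) we get $(NU)^\cdot=-2U^3-Nw(1-w^2)/r$, and from (1), $(r(1-A))^\cdot=2rNU^2+NV/r$. All the quadratic terms in $\dot D$ cancel, leaving

$$\dot D=Nw^4/r-4wU^3,\qquad D(\infty)=2-\mu .\tag{2.4}$$

At a horizon, $D=2-\rho-\rho^{-1}$. Finally, with $M=r(1-\kappa N)$, the constraint (1.2) gives

$$M^2=1-2E+\dot r^2(\kappa^2-1),\qquad D=2(1-M)-2E/r+2NUw .\tag{2.5}$$

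The first model equation is
$$\ddot f+\coth\tau\,\dot f+f=0,\qquad f(0)=1,\quad\dot f(0)=0.$$
Its solution is the Legendre function $f=P_\lambda(\cosh\tau)$. Put $\zeta_f=\dot f-\bar\lambda f$, and let $\theta_f$ be its argument, with $\theta_f(0)=\pi/3$.

**Lemma 2.1.** *As $\tau\to\infty$, $\sinh\tau\,|\zeta_f|^2\to J$, and $|\zeta_f|e^{\theta_f/\sqrt3}$ has a positive limit $g_0$. Moreover,*
$$2\int_0^\infty\frac{\dot f^2}{\sinh\tau}\,d\tau=1-J,\qquad -4\int_0^\infty f\dot f^3\,d\tau=J^2 .$$

*Proof.* The classical expansion [14, Ch. III], which may be differentiated, is
$$f=2\operatorname{Re}(ce^{\lambda\tau})+O(e^{-5\tau/2}),\qquad c=\frac{\Gamma(i\omega)}{\sqrt\pi\,\Gamma(\frac12+i\omega)} .$$
So $\zeta_f\sim2i\omega ce^{\lambda\tau}$. Since $|c|^2=(\pi\omega\tanh\pi\omega)^{-1}$, we have $2\omega^2|c|^2=J$, and both limits follow.

Next put $h=f^2+\dot f^2$ and $G=h\cosh\tau+f\dot f\sinh\tau$. Differentiation gives
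$$\dot h=-2\coth\tau\,\dot f^2,\qquad \dot G=-2\dot f^2/\sinh\tau,\qquad (G^2-h^2)^\cdot=-4f\dot f^3 .$$
At $\tau=0$, $G=h=1$. At infinity, $G\to J$ and $h\to0$. Integrating gives the two identities. ∎

The second model equation is the flat Yang/Mills equation,
$$\ddot W-\dot W+W(1-W^2)=0,\qquad t\in\mathbb R.\tag{2.6}$$
Its energy $E_W=\dot W^2+W^2-\frac12W^4$ satisfies $\dot E_W=2\dot W^2$. The rest points $(\pm1,0)$ are saddles, and $(0,0)$ is a focus with eigenvalues $\frac12\pm i\omega$.

Let $W$ be the branch of the stable manifold of $(1,0)$ which lies in $W<1$. In backward time it stays in the region $|W|<1$, $E_W<\frac12$, and spirals into the origin. We place its last zero at $t=0$. Any nonconstant solution of (2.6) with $|W|\le1$ and bounded derivative has increasing, bounded energy, and so tends to a saddle. It is therefore a translate of $\pm W$.

Put $\zeta_W=-\lambda\dot W-\bar\lambda W$, and let $\theta_W$ be its argument, with $\theta_W(+\infty)=\pi/3$. Then
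$$\dot\zeta_W=(1+\lambda)\zeta_W-\lambda W^3,\qquad \omega W=\operatorname{Im}[(1+\lambda)\zeta_W].$$
In particular $0<\theta_W+\pi/3<\pi$ for $t>0$. As $t\to-\infty$ we have $E_W\asymp e^t$, so there are positive constants $\beta$ and $g_\infty$ with

$$e^{-t}|\zeta_W|^2=\beta\,(1+O(E_W)),\qquad |\zeta_W|e^{-\theta_W/\sqrt3}=g_\infty(1+O(E_W)).\tag{2.7}$$

This defines the constant $\beta$ of the theorem. The constant $K$ is
$$K=(g_0g_\infty)^2/J .$$

Finally, $Q=|\zeta_W|^2-\frac12W^4=\dot W^2-W\dot W+W^2-\frac12W^4$ satisfies $\dot Q=Q-\frac12W^4$. Hence

$$\int_0^\infty W(t+u)^4e^{-u}\,du=2|\zeta_W(t)|^2-W(t)^4 .\tag{2.8}$$

## 3. The inner region

From now on we consider a sequence of solutions with $n\to\infty$ and $\rho\to\rho_*\in[0,\infty]$, and we suppress its index. Inequalities are asserted for all sufficiently late terms, and constants may depend on the sequence. We distinguish

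$$\text{Case I: }\ \rho_*\ge1,\qquad\qquad\text{Case II: }\ \rho_*<1 .$$

If $\rho_*>0$, then $\tau=0$ is the horizon. If $\rho_*=0$, we put $\tau=0$ at $r=r_*$. In that case there are no zeros before $\tau=0$, and the horizon, if there is one, recedes to $\tau=-\infty$. So the data at $\tau=0$ are bounded, by Lemma 1.1(a).

In either situation we pass to a subsequence along which the data converge. The solutions then converge on bounded $\tau$-intervals to a *limit orbit*. By Lemma 1.1(a), it exists for all $\tau>0$, with $0\le N\le1$.

**Lemma 3.1.** *In Case I, $w(\rho)\to0$. In Case II, the limit orbit has $w\not\equiv0$ and converges exponentially to the rest point $(r,N,\kappa,w,U)=(1,0,1,0,0)$.*

*Proof.* Suppose that $w\not\equiv0$ on the limit orbit. This is automatic in Case II: either $w(0)\ge\frac12$, or $A'(\rho)>0$ gives $w(\rho)^2>1-\rho$. Then $E>0$ on the limit orbit, and its zeros are simple. So the number of zeros of our solutions in any bounded $\tau$-interval is bounded.

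If $r$ were unbounded on the limit orbit, or if $1/r\equiv0$, we could apply Lemma 1.1(c) with $a=\frac18$, and then Lemma 1.1(d), at one large fixed $\tau$. This would bound $n$. Hence $r$ is bounded on the limit orbit, and $\int^\infty N<\infty$.

Since $\dot N$ is bounded, $N\to0$. Integrating the equation for $N$ in (1.1) gives $\int^\infty U^2<\infty$. Since $\dot U$ and $\ddot U$ are bounded, $U\to0$ and $\dot U\to0$. It follows that $\kappa\to1$ and $w(1-w^2)\to0$, while (1.2) gives $V/r^2\to1$. Therefore $w\to0$ and $r\to1$.

As $r$ is nondecreasing, $\rho_*\le1$. If $\rho_*=1$, then $r\equiv1$, so $N\equiv U\equiv0$ and $w\equiv0$, contrary to our assumption. Thus $w\equiv0$ on the limit orbit in Case I.

Near the rest point, (1.2) can be solved for $r$. The resulting system for $(N,\kappa,w,U)$ has eigenvalues $1,-2,\lambda,\bar\lambda$. The rest point is hyperbolic, so the convergence is exponential. ∎

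We now attach two numbers, $\ell$ and $g$, to each solution of the sequence.

In Case I, put $y_0=w(\rho)/\rho$. On bounded intervals, $w$, $U$ and $\kappa-\coth\tau$ tend to zero. By (2.1), (1.4) and Gronwall's inequality,
$$(y,U)/y_0\to(f,\dot f),\qquad \hat R/\sinh\tau\to1$$
uniformly on bounded intervals, and $|U|\le Cy_0\tau$ for $\tau\le1$. We set
$$\ell=Jy_0^2\delta,\qquad g=g_0y_0 .\tag{3.1}$$

In Case II, $q$ is integrable at infinity on the limit orbit. By (2.2), the limits
$$j=\lim_{\tau\to\infty}\hat R|\zeta|^2,\qquad g=\lim_{\tau\to\infty}|\zeta|e^{\theta/\sqrt3}$$
exist on that orbit and are positive. We set $\ell=j\delta$. In this case
$$\delta\to0.\tag{3.2}$$
Indeed, $\delta\le\delta/S=\dot r/\hat R$ for every $\tau>0$, and $\dot r/\hat R\to0$ along the limit orbit.

A diagonal argument now gives times $\tau_0\to\infty$, one for each solution, with the following properties.

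- At $\tau_0$ we have $E\to0$, $\kappa\to1$, $r\ge\frac12$, $R|\zeta|^2\sim\ell$ and $|\zeta|e^{\theta/\sqrt3}\sim g$.
- On $[0,\tau_0]$ we have $R|\zeta|^2\le C\ell$.
- In Case I, $\int_0^{\tau_0}w^2\to0$, and $\zeta/(y_0\zeta_f)\to1$ and $\hat R/\sinh\tau\to1$ uniformly on $(0,\tau_0]$.

We choose $\tau_0$ so slowly increasing that these properties also hold for every smaller sequence of times tending to infinity.

## 4. The intermediate and outer regions

Fix $\eta\in(0,10^{-3}]$. Let $\tau_1$ be the first time after $\tau_0$ at which $E=\eta$. It exists because $E(\infty)=\frac12$. Put $r_1=r(\tau_1)$.

We write $X\approx Y$ if $X/Y=1+O(\eta)+o(1)$. Here $o(1)$ refers to the sequence, with $\eta$ fixed, and all constants are independent of $\eta$. If $X$ and $Y$ do not depend on $\eta$, then $X\approx Y$ for all $\eta$ implies $X\sim Y$.

**Lemma 4.1.** *We have $\int_{\tau_0}^{\tau_1}q\le C\eta$, $r_1\to\infty$ and $S(\tau_1)\to1$. Uniformly on $[\tau_0,\tau_1]$,*
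$$R|\zeta|^2\approx\ell,\qquad |\zeta|e^{\theta/\sqrt3}\approx g,\qquad 1\le1/S\le1+C\eta+C\ell/R^2+o(1),\tag{4.1}$$
*and $r\le2$ at those points of this interval where $N\le\frac14$.*

*Proof.* On $[\tau_0,\tau_1]$ we have $w^2\le2\eta$, $\dot w^2\le\eta$ and $U^2\le4\eta$. By (1.6), $\kappa-1\le5\eta$. Hence
$$\dot N\ge N(1-N)-8\eta\ge\tfrac1{10}\qquad\text{when }\tfrac14\le N\le\tfrac78 .$$
So $[\tau_0,\tau_1]$ splits into consecutive, possibly empty, intervals $I_1,I_2,I_3$, on which $N\le\frac14$, $\frac14\le N\le\frac78$ and $N\ge\frac78$ respectively. The length of $I_2$ is at most 7.

On $I_1$, $\gamma\ge\frac12$, and on $I_3$, $\gamma\le-\frac12$. On each of these intervals $E$ is monotone and $|\dot E|\ge\dot w^2$. Therefore $\int_{\tau_0}^{\tau_1}\dot w^2\le9\eta$. Next, (1.3) gives
$$w^2(1-w^2)=\dot w^2-\gamma w\dot w-(w\dot w)^\cdot ,$$
and $|\gamma w\dot w|\le\frac12w^2+2\dot w^2$. Thus $\int_{\tau_0}^{\tau_1} w^2\le C\eta$. Integrating (1.6) gives the same bound for $\kappa-1$. This proves the bound on $\int q$, and (2.2) gives the first two statements of (4.1).

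The energy does not increase on $I_1$, and $\dot E\le2E$ everywhere. Since $E(\tau_0)\to0$, the length of $I_3$ tends to infinity. Hence $r_1\to\infty$. By Lemma 1.1(c) and $\dot r\le r$, for each fixed $L$,

$$N\to1,\quad\kappa\to1\qquad\text{uniformly on }[\tau_1-L,\infty).\tag{4.2}$$

In particular $r\ge r_1e^{(\tau-\tau_1)/2}$ for $\tau\ge\tau_1$. Since $(\ln S)^\cdot=2U^2/N$ and $|U|\le8/r$, we get $S(\tau_1)\to1$. The same formula gives $1/S\le1+C\eta+o(1)$ on $I_2\cup I_3$.

On $I_1$, (1.2) gives $(1-2E)/r^2=1+N^2-2\kappa N\ge0.49$, so $r\le2$. There, by (1.4), $|(1/S)^\cdot|\le C\ell/R^2$. Since $\dot R\ge R$, we have $\int_\tau^\infty R^{-2}\le R(\tau)^{-2}$. The last statement of (4.1) follows. ∎

**Lemma 4.2.** *We have*
$$\ell\sim g\,g_\infty e^{-\pi n/\sqrt3},\qquad \ell z\sim\beta,\qquad D(\infty)-D(\tau_1)\approx2\ell .$$

*Proof.* Define $t_\eta$ by $E_W(t_\eta)=\eta$. By (1.3), (4.2) and Lemma 1.1(a), any subsequence of $w(\tau_1+t)$ has a further subsequence converging in $C^1_{\rm loc}$ to a solution of (2.6). This solution is bounded by 1, has bounded derivative, and has energy $\eta$ at $t=0$. It is therefore $\pm W(t+t_\eta)$.

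For large fixed $t$, $E(\tau_1+t)$ is close to $\frac12$. By Lemma 1.1(d), $w$ then has no zero after $\tau_1+t$. Thus the sign is $(-1)^n$. Since $r(\tau_1+t)/r_1\to e^t$, we also have $z/r_1\to e^{-t_\eta}$.

From $r\zeta=\dot w-\bar\lambda(w-N\dot w)$ we obtain, locally uniformly,
$$(-1)^n\,r\zeta(\tau_1+t)\to\zeta_W(t+t_\eta).$$
For large fixed $t$, (2.3) determines the branch of the argument, and gives $\theta(\tau_1+t)-n\pi\to\theta_W(t+t_\eta)$. By continuity this holds for every $t$.

Now $R(\tau_1)/r_1=N(\tau_1)S(\tau_1)\to1$. Evaluating (4.1) at $\tau_1$ and using (2.7), we find
$$\frac\ell g\approx R|\zeta|e^{-\theta/\sqrt3}\Big|_{\tau_1}\approx g_\infty e^{-\pi n/\sqrt3},\qquad \ell\approx\frac{|\zeta_W(t_\eta)|^2}{r_1}\approx\frac{\beta e^{t_\eta}}{r_1}\approx\frac\beta z .$$
This proves the first two statements.

For the third, integrate (2.4) over $[\tau_1,\infty)$. The term $4wU^3$ contributes $O(r_1^{-3})$. By dominated convergence and (2.8),
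$$r_1\int_{\tau_1}^\infty\frac{Nw^4}r\,d\tau\to2|\zeta_W(t_\eta)|^2-W(t_\eta)^4=2|\zeta_W(t_\eta)|^2(1+O(\eta)).$$
Since $|\zeta_W(t_\eta)|^2\approx r_1\ell$, the proof is complete. ∎

In particular $\ell\to0$. In Case I, squaring the first relation of Lemma 4.2 and using (3.1) gives

$$\ell\delta=Jy_0^2\delta^2\sim\varepsilon_n .\tag{4.3}$$

## 5. The surface gravity and the mass

Passing to a further subsequence, we assume that either $\rho\ge1$ for all terms or $\rho\le1$ for all terms. In Case I, §3 and Lemma 4.1 give

$$\hat R\approx\sinh\tau,\qquad |\zeta|\le Cy_0e^{-\tau/2}\qquad\text{on }(0,\tau_1].\tag{5.1}$$

**Lemma 5.1.** *In Case I,*
$$\delta\sim\delta_n,\qquad Jy_0^2\sim\delta_n-s,\qquad \ell\sim\varepsilon_n/\delta_n .$$
*If $\rho\le1$, then $\delta\le y_0^2$. If $\rho\ge1$, then $\dot r$ and $r-1$ are at most $C\delta e^\tau$ on $[0,\tau_1]$.*

*Proof.* The function $\dot r/\hat R=\delta/S$ decreases from $\delta_H=\rho\dot N(0)$ to $\delta$. By (1.5),
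$$\delta_H=\tfrac12(\rho-\rho^{-1})+\rho y_0^2\big(1-\tfrac12w(\rho)^2\big).\tag{5.2}$$
Thus $\dot r\le\delta_H\hat R$. Since $\kappa\ge1$, also $r-\rho\le\delta_H\hat R$. By (1.4),
$$\delta_H-\delta=2\rho\int_0^{\tau_1}\frac{U^2}{\hat R}+2\int_0^{\tau_1}\frac{(r-\rho)U^2}{\hat R}+\delta\Big(\frac1{S(\tau_1)}-1\Big).$$
By (5.1), the bound $|U|\le Cy_0\tau$ near 0, dominated convergence and Lemma 2.1, the first term is $(1-J+o(1))\rho y_0^2$. The second is $O(\delta_Hy_0^2)$, and the third is $o(\delta)$. Hence
$$\delta=\tfrac12(\rho-\rho^{-1})+J\rho y_0^2+o(\delta_H+\rho y_0^2).$$

If $\rho\ge1$, then $\rho-1\le2s$, so $\rho y_0^2=y_0^2+o(s)$. We obtain $\delta\sim s+Jy_0^2$. In particular $\delta_H\le C\delta$ and $\rho-1\le C\delta$, which gives the bounds on $\dot r$ and $r-1$.

If $\rho\le1$, then $\rho\to1$. By (5.2), $0<\delta\le\delta_H\le y_0^2$ and $|s|\le Cy_0^2$. We obtain $\delta+|s|\sim Jy_0^2$.

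Together with (4.3), this gives
$$\delta\sim s+\varepsilon_n/\delta^2\quad(\rho\ge1),\qquad \delta+|s|\sim\varepsilon_n/\delta^2\quad(\rho\le1).$$
Write $\delta=x\delta_n$. In either relation, the ratio of the left side to the right side is at least $x$ when $x\ge1$, and at most $x$ when $x\le1$. So $x\to1$. The other two asymptotic relations follow from (4.3). ∎

**Lemma 5.2.** *If $\rho\ge1$, then $\rho+\rho^{-1}-\mu\sim J^2y_0^4+2\ell$.*

*Proof.* The left side equals $D(\infty)-D(0)$. By Lemma 4.2, the interval $[\tau_1,\infty)$ contributes $(2+O(\eta)+o(1))\ell$. On $[0,\tau_1]$, (5.1) and Lemma 5.1 give
$$Nw^4/r\le Cw^2\dot r|\zeta|^2\le C\ell w^2 .$$
The integral of this term is therefore at most $(C\eta+o(1))\ell$. Next,
$$wU^3=yU^3+(r-1)yU^3+\dot rU^4 .$$
The last two terms are $O(\delta y_0^4e^{-\tau})$, so their integral is $o(\ell)$. By dominated convergence and Lemma 2.1,
$$-4\int_0^{\tau_1}yU^3=(J^2+o(1))y_0^4 .$$
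Add these contributions in (2.4), and let $\eta\to0$. ∎

When $\rho<1$ the quantity $D(0)$ is not negligible, and integration from the horizon would involve a cancellation. We use (2.5) instead, at a point near $r=1$.

**Lemma 5.3.** *If $\rho\le1$, then $2-\mu=4\ell-\delta^2+o(\ell)$. In Case II, $\delta^2=o(\ell)$.*

*Proof.* In Case II, $\delta^2=o(\ell)$ by (3.2). In Case I, $\delta^2\le\ell/J$ by Lemma 5.1.

Define $\tau_2$ by $R(\tau_2)=\ell^{1/4}$. Then $\hat R(\tau_2)\ge c\ell^{-1/4}\to\infty$, so $\tau_2\to\infty$, and we may take $\tau_0\le\tau_2$. Also $\tau_2<\tau_1$, since $R(\tau_1)\to\infty$. By (4.1),
$$S\approx1,\qquad \dot r\approx R\qquad\text{on }[\tau_2,\tau_1].\tag{5.3}$$
Let $\mathcal E$ stand for any quantity of the form $(O(\eta)+o(1))\ell$.

We first compute $D(\tau_2)$. At $\tau_2$ we have $N\le2\dot r\to0$. Hence $r\le2$ by Lemma 4.1, and $E=O(|\zeta|^2)=O(\ell^{3/4})$. By (1.4),
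$$R^2(\kappa^2-1)\Big|_{\tau_2}=\delta^2-R(0)^2+4\int_0^{\tau_2}U^2R\dot R .$$
The integral is at most $C\ell R(\tau_2)=o(\ell)$, because $RU^2\le C\ell$. Also $R(0)=0$ unless $\rho_*=0$, in which case $R(0)^2\le\delta^2=o(\ell)$. So $\dot r^2(\kappa^2-1)=\delta^2+\mathcal E$ at $\tau_2$.

Since $M>0$ there and $E^2=o(\ell)$, (2.5) gives
$$M=1-E+\tfrac12\delta^2+\mathcal E,\qquad D(\tau_2)=2E(1-1/r)+2NUw-\delta^2+\mathcal E .$$
From $1/r=(1-\kappa N)/M$ we get $1-1/r=\kappa N+O(\ell^{3/4})$. Thus $r\to1$ and $1-1/r\approx N\approx R=\ell^{1/4}$. Since $r\to1$, $N\to0$ and $w\to0$, we also have
$$E=y^2+U^2+o(|\zeta|^2),\qquad Uw=yU+o(|\zeta|^2).$$
Therefore
$$D(\tau_2)=2R|\zeta|^2-\delta^2+\mathcal E=2\ell-\delta^2+\mathcal E .$$

On $[\tau_2,\tau_1]$, (5.3) gives $r\le2+CR$. Hence
$$Nw^4/r\le Cw^2\dot r|\zeta|^2\le C\ell w^2,\qquad |wU^3|\le Cr|\zeta|^4\le C\ell^2(R^{-2}+R^{-1}).$$
Their integrals are $O(\eta\ell)$ and $O(\ell^{3/2})$ respectively. So
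$$D=2\ell-\delta^2+\mathcal E\qquad\text{throughout }[\tau_2,\tau_1].\tag{5.4}$$
By Lemma 4.2, $2-\mu=D(\infty)=4\ell-\delta^2+\mathcal E$. Now let $\eta\to0$. ∎

*Proof of the Theorem.* (ii) Every subsequence has a further subsequence of the kind treated in Case I, so it suffices to consider these. The statements about $\sigma$, $w(\rho)$ and $z$ follow from Lemmas 5.1 and 4.2. For $\rho\ge1$, Lemmas 5.1 and 5.2 give
$$m(\rho)-\mu\sim(\delta_n-s)^2+2\varepsilon_n/\delta_n=d_n(\rho).$$
For $\rho\le1$ we have $\delta_n^3\le\varepsilon_n$, so $d_n(\rho)\ge3\varepsilon_n/\delta_n$. Lemmas 5.1 and 5.3 then give $2-\mu\sim d_n(\rho)$.

(iii) In Case II, Lemmas 4.2 and 5.3 give
$$2-\mu\sim4\ell\sim4g\,g_\infty e^{-\pi n/\sqrt3},\qquad (2-\mu)z\to4\beta .\tag{5.5}$$
The positive number $g$ depends only on the limit orbit.

We now use the following results of [8] (see also [11]). For fixed $\rho<1$, the initial parameters of the asymptotically flat solutions are bounded, and the local solutions depend analytically on the parameter. Every accumulation point of these parameters as $n\to\infty$ belongs to an oscillating solution. There are only finitely many oscillating solutions with the given $\rho$.

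Thus the limit orbit is one of finitely many, and it is determined by the limit of the initial parameters. Together with (5.5), this proves (iii).

(i) If (i) were false, there would be a sequence with $n\to\infty$ along which $(m(\rho)-\mu)/d_n(\rho)$ had no limit point in $(0,\infty)$. Pass to a subsequence as in §3. In Case I the ratio tends to 1. In Case II we have $\delta_n^2\sim\varepsilon_n/(1-\rho_*)$, so
$$d_n(\rho)\sim4\sqrt{(1-\rho_*)K}\;e^{-\pi n/\sqrt3}.\tag{5.6}$$
By (5.5) the ratio again has a finite positive limit. This is a contradiction. ∎

*Proof of the Corollary.* For $\rho<1$, use (i) and (5.6). For $\rho=1$, $\delta_n=\varepsilon_n^{1/3}$ and $d_n=3\varepsilon_n^{2/3}$. For $\rho>1$, $\delta_n\to s$ and $d_n\sim2\varepsilon_n/s$. This proves the statement about the masses.

For the remaining statement it again suffices to treat subsequences as in §3. In each case $\ell\asymp d_n(\rho)$. Let $I$ be a compact subinterval of $(\max(1,\rho),\infty)$.

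If $\rho>1$, the limit orbit is the Reissner-Nordström solution, and $I$ corresponds to a bounded range of $\tau$ away from 0. There $N\asymp1$ and $|\zeta|^2\asymp y_0^2\asymp\ell$. By (2.4),
$$r(A-A_\infty)=D-D(0)-2NUw=O(\ell).$$

If $\rho\le1$, then $r(\tau_2)\to1$ and $r_1\to\infty$, so $I$ corresponds to a part of $[\tau_2,\tau_1]$. There $\dot r\approx R\approx\dot R$. Hence on $I$ we have $R\asymp r-1\asymp1$, $N\asymp1$ and $|\zeta|^2\asymp\ell$. By (5.4),
$$r(A-A_\infty)=D-2NUw=O(\ell).$$

In both cases $w^2+w'^2\asymp|\zeta|^2\asymp\ell$ on $I$. ∎
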